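\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gn}[1]{|||#1|||}

\begin{document}

\title{Arbitrary blow-up sets\\ for a fractional semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every nonempty closed subset of $\R^N$ is the blow-up set of a positive solution to
$\partial_tu+(-\Delta)^{\theta/2}u=u^p$, provided that $0<\theta<1$ and $p>2$.
The initial function is smooth and is supported as close to the set as we please,
and the solution differs by a bounded function from a family of solutions to $u'=u^p$.
In particular, balls and Cantor sets are blow-up sets, in contrast with the classical theory for $\theta=2$.
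If $p\le2$, then blow-up at this rate on a set of positive measure forces blow-up everywhere.
\end{abstract}

\section{Introduction}
We study the location of the singularities of solutions to the Cauchy problem
for a fractional semilinear heat equation
\begin{equation}
\label{eq:1.1}
\partial_t u+(-\Delta)^{\frac{\theta}{2}}u=u^p\quad\mbox{in}\quad\R^N\times(0,T),
\qquad
u(x,0)=\varphi(x)\ge0\quad\mbox{in}\quad\R^N,
\end{equation}
where $N\ge1$, $0<\theta<2$, $p>1$, and $\varphi\in L^\infty(\R^N)$.
Let $T(\varphi)$ be the maximal existence time of the solution $u$.
When $T(\varphi)<\infty$, the blow-up set is the closed set
$$
B(\varphi):=\big\{x\in\R^N:\ u(x_k,t_k)\to\infty\mbox{ for some sequence }(x_k,t_k)\to(x,T(\varphi))\big\}.
$$
A basic problem in the theory of blow-up is to decide which sets can be blow-up sets.
In this paper we solve it for nonempty sets when $0<\theta<1$ and $p>2$.
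\vspace{5pt}

For the classical equation, that is, for $\theta=2$, this problem has a long history (see \cite{QS}).
Single point blow-up was established in \cite{FM}, among others.
Merle~\cite{M} constructed solutions which blow up at finitely many given points,
and blow-up on a sphere also occurs (see \cite{GK, D}).
On the other hand, blow-up sets are subject to strong restrictions.
Chen and Matano~\cite{CM} showed that they are finite for one-dimensional problems on bounded intervals.
Vel\'azquez~\cite{V} proved that, if $(N-2)p<N+2$, then the blow-up set of a spatially nonconstant solution
has locally finite $(N-1)$-dimensional Hausdorff measure.
See also \cite{Za} for its regularity.
The results of \cite{V, Za} rest on a classification of blow-up profiles by Hermite polynomials.

Much less is known for $\theta<2$.
The Fujita exponent was found by Sugitani~\cite{S}, and blow-up rates were studied in \cite{FP}.
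Results of Giga--Kohn type were obtained in \cite{DSWW} for $\theta=1$ and a restricted range of $p$.
As noted in \cite{SWWY}, it is not clear what should replace the Hermite polynomials.
Chen, Wei, and Zhou~\cite{CWZ} constructed type~II blow-up at finitely many points
for the Sobolev critical power in certain dimensions.
To our knowledge, it was not known whether problem~\eqref{eq:1.1} admits a bounded blow-up set of positive measure,
or an infinite compact blow-up set for $N=1$.

The situation is different for equations which can be solved backward in time.
Every compact set is a blow-up set for the energy subcritical wave equation~\cite{CMZ}
and for a Schr\"odinger equation with a source term~\cite{CHM}.
These papers start from a solution to the associated ordinary differential equation
whose blow-up time depends on $x$, and solve the equation backward from the singular time.
We use the same ansatz. Their construction is not available for \eqref{eq:1.1},
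since the backward problem is ill-posed in Sobolev spaces.
\vspace{5pt}

Let us fix some notation. We write $\|\cdot\|_\infty$ for the norm of $L^\infty(\R^N)$, and set
$$
\Lambda:=(-\Delta)^{\frac{\theta}{2}},\qquad \beta:=\frac{1}{p-1},\qquad \kappa:=\beta^\beta.
$$
Then $\kappa(T-t+a)^{-\beta}$ solves $u'=u^p$ for every $a\in[0,\infty]$,
where this function is zero if $a=\infty$.
A solution to problem~\eqref{eq:1.1} is a nonnegative continuous function in $\R^N\times(0,T)$
which is bounded in $\R^N\times(0,T')$ for all $T'<T$ and satisfies
\begin{equation}
\label{eq:1.2}
u(t)=e^{-t\Lambda}\varphi+\int_0^te^{-(t-s)\Lambda}u(s)^p\,ds,\qquad 0<t<T.
\end{equation}

Our main result reads as follows.
\begin{theorem}
\label{Theorem:1.1}
Let $N\ge1$, $0<\theta<1$, $p>2$, and $\delta>0$. Set $\gamma:=\min\{\beta,1-\beta\}/6$.
Then there exists $T_*=T_*(N,\theta,p,\delta)>0$ with the following property.
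For any nonempty closed set $E\subset\R^N$ and any $T\in(0,T_*)$, there exist
\begin{itemize}
\item a continuous function $a:\R^N\to[0,\infty]$ whose zero set is $E$, and
\item a bounded nonnegative function $\varphi\in C^\infty(\R^N)$ which vanishes where $\dist(x,E)\ge\delta$,
\end{itemize}
such that problem~\eqref{eq:1.1} has a positive solution $u$ in $\R^N\times(0,T)$ with
\begin{equation}
\label{eq:1.3}
\left|u(x,t)-\kappa\big(T-t+a(x)\big)^{-\beta}\right|\le(T-t)^\gamma+\min\{a(x),T\}^\gamma
\end{equation}
for $(x,t)\in\R^N\times(0,T)$. In particular, $T(\varphi)=T$ and $B(\varphi)=E$.
\end{theorem}
No upper bound on $p$ and no regularity of $E$ are required.
By \eqref{eq:1.3} the blow-up is of type~I, and $u(x,t)-\kappa(T-t)^{-\beta}\to0$ uniformly on $E$ as $t\to T$.
Theorem~\ref{Theorem:1.1} gives a complete list of the nonempty blow-up sets.
\begin{corollary}
\label{Corollary:1.1}
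Let $N\ge1$, $0<\theta<1$, and $p>2$.
A nonempty subset of $\R^N$ is the blow-up set of a solution to problem~\eqref{eq:1.1} if and only if it is closed.
Every nonempty compact set is equal to $B(\varphi)$ for some nonnegative $\varphi\in C_c^\infty(\R^N)$.
\end{corollary}
Hence the theorems of Chen--Matano and Vel\'azquez have no counterpart in this range.
The next result, which is elementary, shows that the condition $p>2$ cannot be removed from Theorem~\ref{Theorem:1.1}.
\begin{theorem}
\label{Theorem:1.2}
Let $N\ge1$, $0<\theta<2$, and $1<p\le2$. Let $u$ be a solution to problem~\eqref{eq:1.1} with $T<\infty$.
Assume that $\liminf_{t\to T}(T-t)^\beta u(x,t)>0$ for all $x$ in a set of positive measure.
Then $u(x,t)\to\infty$ as $t\to T$, locally uniformly in $\R^N$.
\end{theorem}
The condition $p>2$ also appears in the work \cite{PR} on single point blow-up
for nonlocal diffusion with an integrable kernel.
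We do not know whether Theorem~\ref{Theorem:1.1} holds for $1\le\theta<2$ (see Remark~\ref{Remark:4.1}).
\vspace{5pt}

We outline the proof of Theorem~\ref{Theorem:1.1}. Put $\tau:=T-t$ and
\begin{equation}
\label{eq:1.4}
u(x,t)=\kappa\tau^{-\beta}\left(1+\frac{\omega(x,\tau)}{\tau}\right).
\end{equation}
Since $\beta p=1+\beta$, the equation $\partial_tu+\Lambda u=|u|^{p-1}u$ becomes
\begin{equation}
\label{eq:1.5}
H\omega=\Phi\left(\frac{\omega}{\tau}\right),
\end{equation}
where
$$
H:=-\partial_\tau+\Lambda,\qquad
\Phi(s):=\beta|1+s|^{p-1}(1+s)-(1+\beta)s-\beta.
$$
We look for a solution of the form $\omega=Z+V+v$.
Here $Z$ corresponds to $\kappa(\tau+a)^{-\beta}$.
The function $V$ is determined backward from the blow-up time in the Gevrey class of order $1/\theta$.
For $\theta<1$ this class contains cut-off functions.
Since $Z/\tau$ becomes discontinuous as $\tau\to0$, we cannot place all the error terms in this class.
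The remaining ones drive the function $v$, which is determined forward in time and has to vanish on $E$.

The difficulty is that $e^{-t\Lambda}$ does not preserve vanishing on $E$:
a source far from $E$ creates a tail on $E$ at once.
We cut off this tail and pass it to the equation for $V$.
This requires the tail to be more regular than $V$, although it solves an equation whose potential depends on $V$.
To achieve this, we divide $\R^N\setminus E$ into layers and take $a$ to be a staircase function
with values $a_n=T^{(1+\eta)^n}$, where $\eta>0$ is small.
For the source in the $n$-th layer we replace the potential by an analytic one, with a relative error $a_n^{3\eta}$.
The tail is then analytic near $E$, and its Gevrey norm costs only a factor $a_n^{-C\eta}$,
which is absorbed by the size of the source.
The error in the potential is small enough to be treated as a source in the layers up to the $(n+1)$-st.

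Several ingredients have precedents.
The backward problem is solved by Ovsyannikov's argument~\cite{O},
and approximation by analytic functions on shrinking strips is the device of Moser and Zehnder (see \cite{Ze}).
Holomorphic extension of heat flows by a deformation of contours is used in \cite{SW}.
Coupled inner and outer problems appear in gluing constructions such as \cite{MSWZZ}.
In \cite{IK, IKM} smooth tails are subtracted at the space infinity,
so that the remainder lies in a weighted space which $e^{-t\Lambda}$ does not preserve.
\vspace{5pt}

Section~2 contains estimates for $\Lambda$ and $e^{-t\Lambda}$ in Gevrey and analytic classes.
In Section~3 we define $a$ and $Z$.
In Section~4 we construct $V$ and $v$, and prove Theorem~\ref{Theorem:1.1} and Corollary~\ref{Corollary:1.1}.
Theorem~\ref{Theorem:1.2} is proved in Section~5.

\section{Preliminaries}
The letters $C$ and $c$ stand for positive constants which may change from one occurrence to the next.
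In this section they depend only on $N$ and $\theta$, except in Lemma~\ref{Lemma:2.4}.

Let $G_\theta$ be the kernel of $e^{-t\Lambda}$, and let $\Gamma(x,s):=(4\pi s)^{-N/2}e^{-x\cdot x/4s}$.
We use two well-known facts, valid for $0<\theta<2$ (see \cite{BG, BJ}).
\begin{itemize}
\item[({\bf G})]
\begin{itemize}
\item[(i)] For each $t>0$ there is a probability measure $\pi_t$ on $(0,\infty)$ such that
$G_\theta(x,t)=\int_0^\infty\Gamma(x,s)\,\pi_t(ds)$;
\item[(ii)] $G_\theta(x,t)\ge ct(t^{1/\theta}+|x|)^{-N-\theta}$ for $x\in\R^N$ and $t>0$.
\end{itemize}
\end{itemize}

From here to the end of Section~4 we assume that $0<\theta<1$ and set $\sigma:=1/\theta>1$.
Then the integral
$$
\Lambda g(x)=c_{N,\theta}\int_{\R^N}\frac{g(x)-g(\xi)}{|x-\xi|^{N+\theta}}\,d\xi
$$
converges absolutely if $g$ is bounded in $\R^N$ and Lipschitz continuous near $x$.
Splitting it at $|x-\xi|=r$, we get
\begin{equation}
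\label{eq:2.1}
\|\Lambda g\|_\infty\le Cr^{-\theta}\big(\|g\|_\infty+r\|\nabla g\|_\infty\big),\qquad r>0.
\end{equation}
If $\chi$ is bounded and Lipschitz continuous, then the commutator
\begin{equation}
\label{eq:2.2}
[\Lambda,\chi]g(x)=c_{N,\theta}\int_{\R^N}\frac{\chi(x)-\chi(\xi)}{|x-\xi|^{N+\theta}}\,g(\xi)\,d\xi
\end{equation}
has an integrable kernel and is bounded on $L^\infty(\R^N)$.

Let $w$ and $g$ be bounded in $\R^N\times(\tau_0,T]$ for every $\tau_0>0$. We write $Hw=g$ if
\begin{equation}
\label{eq:2.3}
w(\tau)=e^{-(T-\tau)\Lambda}w(T)+\int_\tau^Te^{-(s-\tau)\Lambda}g(s)\,ds,\qquad 0<\tau<T.
\end{equation}
This is equivalent to the usual weak formulation with test functions in $W^{1,1}(\R^N)$.
In particular, the product rule holds for factors depending only on $\tau$, and
\begin{equation}
\label{eq:2.4}
H(\chi w)=\chi Hw+[\Lambda,\chi]w\qquad\mbox{for}\quad\chi=\chi(x)\mbox{ as above}.
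\end{equation}
If $q$ is also bounded in $\R^N\times(\tau_0,T]$ for every $\tau_0>0$,
then the equation $Hw=qw+g$ with given $w(T)$ has a unique solution, which is the sum of its Picard series.
If $q(x,\tau)\le\overline q(\tau)$ with $\overline q\ge0$, then
\begin{equation}
\label{eq:2.5}
\|w(\tau)\|_\infty\le\exp\left(\int_\tau^T\overline q(s)\,ds\right)
\left(\|w(T)\|_\infty+\int_\tau^T\|g(s)\|_\infty\,ds\right).
\end{equation}
Indeed, multiplying $w$ by an exponential function of $\tau$ makes the potential nonnegative on $(\tau_0,T]$,
and then the Picard series is dominated by that of a problem independent of $x$.

For $R>0$ and an open set $O\subset\R^N$, we define the Gevrey norms
$$
\gn{g}_{R,O}:=\sum_{\alpha}\frac{R^{|\alpha|}}{(\alpha!)^\sigma}\sup_O|\partial_x^\alpha g|,
\qquad \gn{g}_R:=\gn{g}_{R,\R^N},
$$
where $\alpha$ runs over all multi-indices.
By the Leibniz rule, $\gn{gh}_{R,O}\le\gn{g}_{R,O}\gn{h}_{R,O}$.
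Hence a function of norm less than one can be substituted into any power series which converges in the unit disc.
For $r,s>0$ we have $(2r)^k/(k!)^s\le\exp(s(2r)^{1/s})$, and therefore
\begin{equation}
\label{eq:2.6}
\sum_\alpha\frac{r^{|\alpha|}}{(\alpha!)^s}\le2^N\exp\big(Ns(2r)^{\frac1s}\big).
\end{equation}
Suppose that $g$ is holomorphic and $|g|\le m$ in the complex ball of radius $\rho$ about each point of $O$.
Then Cauchy's estimates and \eqref{eq:2.6} give
\begin{equation}
\label{eq:2.7}
\gn{g}_{3,O}\le2^Nm\exp\big(C_1\rho^{-\frac{1}{\sigma-1}}\big),\qquad C_1=C_1(N,\theta).
\end{equation}

The first lemma solves the backward problem by a Taylor expansion in time.
\begin{lemma}
\label{Lemma:2.1}
\begin{itemize}
\item[{\rm (a)}] There exists $C_0>0$ such that
$\gn{\Lambda g}_{R'}\le C_0(R-R')^{-1}\gn{g}_R$ for $1\le R'<R\le3$.
\item[{\rm (b)}] Let $R(\tau):=2-2eC_0\tau$, $0<T\le(2eC_0)^{-1}$, and $\nu\ge1$.
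Let $F$ be measurable and satisfy $\gn{F(\tau)}_{R(\tau)}\le\tau^{\nu-1}$ for almost all $\tau\in(0,T)$. Then
\begin{equation}
\label{eq:2.8}
V(\tau):=-\sum_{k=0}^\infty\int_0^\tau\frac{(\tau-s)^k}{k!}\Lambda^kF(s)\,ds
\end{equation}
satisfies $HV=F$ and $\gn{V(\tau)}_{R(\tau)}\le2\tau^\nu$ for $0<\tau\le T$.
The $k$-th term in \eqref{eq:2.8} has norm at most $2^{-k}\tau^\nu$.
\end{itemize}
\end{lemma}
{\bf Proof.}
Apply \eqref{eq:2.1} to $\partial_x^\alpha g$ with $r=(1+|\alpha|)^{-\sigma}$, so that $r^{-\theta}=1+|\alpha|$.
Since $(\alpha+e_i)!\le(1+|\alpha|)\alpha!$ and $R'\ge1$, we obtain
$$
\gn{\Lambda g}_{R'}\le C\sum_\alpha(1+|\alpha|)\frac{(R')^{|\alpha|}}{(\alpha!)^\sigma}\|\partial_x^\alpha g\|_\infty.
$$
Now assertion~(a) follows from $(1+k)(R'/R)^k\le R/(R-R')$.

Let $0<s<\tau\le T$. Dividing $[R(\tau),R(s)]\subset[1,2]$ into $k$ equal parts and using (a) $k$ times, we get
$$
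\frac{(\tau-s)^k}{k!}\gn{\Lambda^kF(s)}_{R(\tau)}\le\frac{k^k}{k!\,(2e)^k}\,s^{\nu-1}\le2^{-k}s^{\nu-1}.
$$
This proves the bounds in assertion~(b).
By \eqref{eq:2.1} we may apply $\Lambda$ to \eqref{eq:2.8} term by term,
and we find that $V(\tau)=\int_0^\tau(\Lambda V-F)\,ds$. Hence $HV=F$.
$\Box$\vspace{5pt}

Gevrey functions are approximated by analytic functions in the following way.
\begin{lemma}
\label{Lemma:2.2}
There exists $c_1=c_1(N,\theta)>0$ with the following property.
For any $M\ge1$ there is a real Schwartz function $J_M$ such that, if $\gn{g}_1<\infty$,
then $J_M*g$ is an entire function and
$$
\|g-J_M*g\|_\infty\le Ce^{-M}\gn{g}_1,\qquad
\sup_{x\in\R^N,\ |y|\le c_1M^{1-\sigma}}|(J_M*g)(x+iy)|\le C\gn{g}_1.
$$
\end{lemma}
{\bf Proof.}
We may assume that $\gn{g}_1=1$.
Let $\phi$ be a real Schwartz function whose Fourier transform equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$.
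Set $\phi_j:=2^{jN}\phi(2^j\cdot)$, $g_0:=\phi*g$, and $g_j:=(\phi_j-\phi_{j-1})*g$ for $j\ge1$.
A bounded function $h$ with spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$
satisfies Bernstein's inequality $\|h\|_\infty\le C2^{-j}\max_i\|\partial_{x_i}h\|_\infty$.
Using it $k$ times, we have
$$
\|g_j\|_\infty\le C(C2^{-j})^k(k!)^\sigma\le C(C2^{-j}k^\sigma)^k,\qquad j\ge1.
$$
Taking for $k$ the integer part of $(2^j/eC)^\theta$, we find $c_2>0$ such that
$\|g_j\|_\infty\le C\exp(-c_22^{j\theta})$ for all $j\ge0$.

Let $j_0\ge0$ be the least integer with $c_22^{j_0\theta}\ge2M$, and set $J_M:=\phi_{j_0}$.
Summation over $j>j_0$ gives the first inequality.
Since $g_j$ is of exponential type, $|g_j(x+iy)|\le\exp(2^{j+1}|y|)\|g_j\|_\infty$.
If $j\le j_0$ and $|y|\le c_22^{j_0(\theta-1)}/4$, then $2^{j+1}|y|\le c_22^{j\theta}/2$.
Moreover, $2^{j_0\theta}\le CM$, so that $2^{j_0(\theta-1)}\ge cM^{1-\sigma}$.
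Summation over $j\le j_0$ gives the second inequality.
$\Box$\vspace{5pt}

Next we show that $e^{-t\Lambda}$ preserves local analyticity with no loss of the domain.
For an open set $O\subset\R^N$ and $\rho>0$, set
$$
\ell(x):=\min\left\{\rho,\tfrac12\dist(x,\R^N\setminus O)\right\},\qquad
O^\rho:=\{x+iy\in{\mathbb C}^N:\ |y|<\ell(x)\},
$$
where $\ell\equiv\rho$ if $O=\R^N$.
Let ${\mathcal A}={\mathcal A}(O,\rho)$ be the algebra of bounded Borel functions in $\R^N$
whose restrictions to $O$ have bounded holomorphic extensions to $O^\rho$.
Its norm $\|g\|_{\mathcal A}$ is the supremum of $|g|$ over $\R^N\cup O^\rho$.
A bounded Borel function which vanishes in $O$ belongs to ${\mathcal A}$,
and its norm is its supremum over $\R^N$.
\begin{lemma}
\label{Lemma:2.3}
There exists $C=C(N)>0$ such that $\|e^{-t\Lambda}g\|_{\mathcal A}\le C\|g\|_{\mathcal A}$
for all $O$, $\rho$, $g\in{\mathcal A}(O,\rho)$, and $t>0$.
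\end{lemma}
{\bf Proof.}
By ({\bf G})-(i) it suffices to bound the entire function $e^{s\Delta}g$ in $O^\rho$, uniformly in $s>0$.
Let $z=x+iy\in O^\rho$ with $y\ne0$. Write $y=k\ell(x){\bf e}$, where $|{\bf e}|=1$ and $0<k<1$,
and set $\zeta(\xi):=\xi+ik\ell(\xi){\bf e}$. We claim that
\begin{equation}
\label{eq:2.9}
(e^{s\Delta}g)(z)=\int_{\R^N}\Gamma(z-\zeta(\xi),s)\,g(\zeta(\xi))\,\big(1+ik\,\partial_{\bf e}\ell(\xi)\big)\,d\xi.
\end{equation}
Fix $\xi'\perp{\bf e}$. The function $r\mapsto\Gamma(z-\xi'-r{\bf e},s)g(\xi'+r{\bf e})$
is holomorphic in $\{r\in{\mathbb C}:|{\rm Im}\,r|<\ell(\xi'+({\rm Re}\,r){\bf e})\}$.
On each maximal real interval where $\ell(\xi'+r{\bf e})>0$,
Cauchy's theorem allows us to replace the interval by the graph of $k\ell$.
There is no contribution from a finite end point, since the integrand is bounded and $\ell$ tends to zero there.
There is none from infinity, since $\Gamma$ decays.
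Integration in $\xi'$ gives \eqref{eq:2.9}.

The function $\ell$ has Lipschitz constant at most $1/2$.
Hence $|{\rm Im}(z-\zeta(\xi))|=k|\ell(x)-\ell(\xi)|\le|x-\xi|/2$, and
$$
|\Gamma(z-\zeta(\xi),s)|\le(4\pi s)^{-\frac N2}\exp\left(-\frac{3|x-\xi|^2}{16s}\right).
$$
Together with \eqref{eq:2.9}, this yields $|(e^{s\Delta}g)(z)|\le2(4/3)^{N/2}\|g\|_{\mathcal A}$.
$\Box$\vspace{5pt}

Finally, let $E$ be a nonempty closed set and $\delta>0$. For integers $j\ge-2$, set
$$
r_j:=\frac{\delta}{j+3},\qquad d_j:=r_j-r_{j+1}=\frac{\delta}{(j+3)(j+4)},\qquad
O_j:=\{x:\ \dist(x,E)<r_j\}.
$$
The sets $O_j$ decrease to $E$.
\begin{lemma}
\label{Lemma:2.4}
There exist $C=C(N,\theta,\delta)>0$ and functions $\chi_j$, $j\ge-2$, with the following properties.
\begin{itemize}
\item[{\rm (a)}] $0\le\chi_j\le1$, $\chi_j=1$ in $O_{j+1}$, ${\rm supp}\,\chi_j\subset O_j$,
and $\gn{\chi_j}_3\le\exp(C(j+3)^C)$.
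\item[{\rm (b)}] If $g\in L^\infty(\R^N)$ is smooth in $O_j$, then
$$
\gn{\chi_{j+2}\Lambda g}_2+\gn{[\Lambda,\chi_{j+2}]g}_2
\le\exp(C(j+3)^C)\big(\|g\|_\infty+\gn{g}_{3,O_j}\big).
$$
\end{itemize}
\end{lemma}
{\bf Proof.}
Fix $\sigma'\in(1,\sigma)$ and a nonnegative mollifier of Gevrey order $\sigma'$ supported in the unit ball.
Let $\chi_j$ be the mollification, at the scale $d_j/4$,
of the characteristic function of $\{\dist(x,E)<r_j-d_j/2\}$.
Then $\|\partial_x^\alpha\chi_j\|_\infty\le(C/d_j)^{|\alpha|}(\alpha!)^{\sigma'}$,
and \eqref{eq:2.6} gives assertion~(a).

By (a) and Lemma~\ref{Lemma:2.1}~(a),
both $\gn{\Lambda(\chi_jg)}_2$ and $\gn{\Lambda(\chi_{j+2}g)}_2$ obey the bound in (b).
For $x\in O_{j+2}$ we have
$$
\Lambda g(x)=\Lambda(\chi_jg)(x)-c_{N,\theta}\int_{\R^N\setminus O_{j+1}}
\frac{(1-\chi_j(\xi))g(\xi)}{|x-\xi|^{N+\theta}}\,d\xi.
$$
In the integral, $|x-\xi|\ge d_{j+1}$.
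Since $|\partial_x^\alpha|x|^{-N-\theta}|\le C^{1+|\alpha|}\alpha!\,|x|^{-N-\theta-|\alpha|}$,
the derivative of order $\alpha$ of the integral is at most
$C^{1+|\alpha|}\alpha!\,d_{j+1}^{-\theta-|\alpha|}\|g\|_\infty$ in $O_{j+2}$.
Then \eqref{eq:2.6} and (a) give the bound for $\chi_{j+2}\Lambda g$.
The bound for $[\Lambda,\chi_{j+2}]g=\Lambda(\chi_{j+2}g)-\chi_{j+2}\Lambda g$ follows.
$\Box$

\section{Approximate solution}
In Sections~3 and 4 we work under the assumptions of Theorem~\ref{Theorem:1.1}. Then $0<\beta<1$. Set
$$
\mu:=\frac13\min\{\beta,1-\beta\}=2\gamma,\qquad \lambda:=1+\beta+\mu,\qquad \nu:=1+\beta+2\mu,
$$
so that $1<\lambda<\nu\le2-\mu$.
Let $C_*:=C_1c_1^{-1/(\sigma-1)}$, where $C_1$ and $c_1$ are as in \eqref{eq:2.7} and Lemma~\ref{Lemma:2.2}.
This constant depends only on $N$ and $\theta$. Fix $\eta>0$ such that
\begin{equation}
\label{eq:3.1}
6\eta\le\mu,\qquad 3C_*\eta\le\beta,\qquad \lambda(1+\eta)^3\le\lambda+\frac\mu2.
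\end{equation}
For small $T>0$, set
$$
a_n:=T^{(1+\eta)^n},\qquad n=0,1,2,\dots.
$$

From now on, constants may depend on $N$, $\theta$, $p$, and $\delta$, but not on $T$, $n$, or $E$.
We write $o(1)$ for quantities which tend to zero as $T\to0$, uniformly in all the other variables,
and we always take $T$ sufficiently small.
The symbol $K_n$ denotes any quantity of the form
$$
K_n=\exp(C(n+1)^C)\,|\log a_n|^C.
$$
Since $|\log a_n|=(1+\eta)^n|\log T|$, we have
\begin{equation}
\label{eq:3.2}
\sum_{n=0}^\infty K_na_n^s=o(1)\qquad\mbox{for each fixed }s>0.
\end{equation}

Let $\varrho:=\exp(1-1/\chi_{-2})$, with $\varrho=0$ where $\chi_{-2}=0$.
The functions $\varrho$ and $\varrho^{p-1}$ are smooth and have bounded derivatives.
They equal $1$ in $O_{-1}$ and vanish outside $O_{-2}$. Define
$$
\tilde a:=\sum_{n=0}^\infty(a_n-a_{n+1})(1-\chi_{5n+4}),\qquad a:=\frac{\tilde a}{\varrho^{p-1}}.
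$$
By Lemma~\ref{Lemma:2.4} and \eqref{eq:3.2}, the series converges in the norm $\gn{\cdot}_3$.
We have $0\le\tilde a\le T$, and $\tilde a=T$ outside $O_4$.
Hence $a:\R^N\to[0,\infty]$ is continuous, and
\begin{equation}
\label{eq:3.3}
a\le a_n\quad\mbox{in}\quad O_{5n},\qquad a\ge a_n\quad\mbox{in}\quad\R^N\setminus O_{5n+4}.
\end{equation}
In particular, the zero set of $a$ is $E$, and $a$ is constant in $O_{5n}\setminus O_{5n+4}$.
We divide $\R^N\setminus E$ into the layers
$$
D_0:=\R^N\setminus O_0,\qquad D_m:=O_{5m-5}\setminus O_{5m}\quad(m\ge1).
$$
By \eqref{eq:3.3}, $a\ge a_m$ in $D_m$ for $m\ge0$, and $a\le a_{m-1}$ in $D_m$ for $m\ge1$.

For $0<\tau\le T$, set
$$
Z(x,\tau):=\tau\left[\left(1+\frac{a(x)}{\tau}\right)^{-\beta}-1\right].
$$
Under the transformation \eqref{eq:1.4}, $Z$ corresponds to $\kappa(\tau+a)^{-\beta}$. Therefore
\begin{equation}
\label{eq:3.4}
HZ=\Phi\left(\frac Z\tau\right)+\Lambda Z,\qquad
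b:=\frac1\tau\Phi'\left(\frac Z\tau\right)=(1+\beta)\left(\frac{1}{\tau+a}-\frac1\tau\right).
\end{equation}
With the convention $a_{-1}:=T$, we also have
\begin{equation}
\label{eq:3.5}
0\le-\frac Z\tau\le\min\left\{1,\frac{a_{m-1}}{\tau}\right\}\quad\mbox{in}\quad D_m,\qquad m\ge0.
\end{equation}
We localize to a region where $Z/\tau$ is small by means of
$$
\psi(x,\tau):=\chi_{5k+12}(x)\qquad\mbox{for}\quad a_{k+1}<\tau\le a_k,\quad k=0,1,2,\dots.
$$
The function $\psi$ will never be differentiated in $\tau$.
\begin{lemma}
\label{Lemma:3.1}
For $0<\tau\le T$,
$$
\|\Lambda Z(\tau)\|_\infty\le C\tau^{\nu-1},\qquad
\gn{\psi Z(\tau)}_2\le o(1)\,\tau,\qquad
\gn{\psi\Lambda Z(\tau)}_2\le o(1)\,\tau^{\nu-1}.
$$
\end{lemma}
{\bf Proof.}
In $O_{-1}$, the gradient of $a$ vanishes outside the disjoint sets $O_{5n+4}\setminus O_{5n+5}$.
In the $n$-th of them, $a\ge a_{n+1}$, and by \eqref{eq:3.2}
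$$
|\nabla a|\le K_na_n=K_na_n^{\eta^2}a_{n+1}^{1-\eta}\le a^{1-\eta}.
$$
Hence $|\nabla Z|\le\tau|\nabla a|/(\tau+a)\le\tau^{1-\eta}$ in $O_{-1}$.
Outside $O_4$ we have $1+Z/\tau=\varrho s^\beta(1+s\varrho^{p-1})^{-\beta}$ with $s=\tau/T\le1$,
so that $|\nabla Z|\le C\tau$ outside $O_{-1}$.
Since $|Z|\le\tau$ and $1-\eta\ge\nu-1$, the first inequality follows from \eqref{eq:2.1}.

Let $a_{k+1}<\tau\le a_k$ and $j:=5k+10$.
In $O_j$ only the terms with $n\ge k+2$ contribute to $a$, and for them $a_n/\tau\le a_n/a_{n-1}=a_{n-1}^\eta$.
By \eqref{eq:3.2},
$$
\gn{a/\tau}_{3,O_j}\le\sum_{n\ge k+1}K_na_n^\eta\le a_k^{\eta/2}.
$$
The binomial series then gives $\gn{Z(\tau)}_{3,O_j}\le Ca_k^{\eta/2}\tau$.
Since $\psi=\chi_{j+2}$, Lemma~\ref{Lemma:2.4} implies that
$$
\gn{\psi Z(\tau)}_2\le K_ka_k^{\eta/2}\tau,\qquad
\gn{\psi\Lambda Z(\tau)}_2\le K_k\tau\le K_ka_k^\mu\tau^{\nu-1}.
$$
We conclude by \eqref{eq:3.2}.
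$\Box$\vspace{5pt}

A source in $D_n$ and the solution which it generates will be measured, respectively, by the weights
$$
Y_n(\tau):=\tau^{-1}\min\{\tau,a_n\}^\lambda,\qquad W_n(\tau):=a_n^\mu\min\{\tau,a_n\}^{1+\beta}.
$$
Considering the cases $\tau\le a_n$ and $\tau\ge a_n$ separately and using $\mu\le\beta$, we see that
\begin{equation}
\label{eq:3.6}
\frac{W_n}{\tau}\le a_n^{\beta+\mu},\qquad
\frac{W_n^2}{\tau^2}\le a_n^{2\mu}Y_n,\qquad
\tau^{\nu-2}W_n\le\max\{\tau,a_n\}^{2\mu}Y_n
\end{equation}
for $0<\tau\le T$.
The ratios $Y_n/Y_{n+1}$ and $W_n/W_{n+1}$ are at most $(a_n/a_{n+1})^\lambda\le a_n^{-2\eta}$.
If $m\le n+1$, then $Y_{n+1}\le Y_m$ and $W_{n+1}\le(a_{n+1}/a_m)^{3\eta}W_m$, because $3\eta\le\mu$.
Consequently,
\begin{equation}
\label{eq:3.7}
Y_n\le a_n^{-2\eta}Y_m,\qquad W_n\le a_n^{\eta}a_m^{-3\eta}W_m\qquad\mbox{if}\quad 0\le m\le n+1.
\end{equation}

\section{Proof of Theorem~\ref{Theorem:1.1}}
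We construct $V$ and $v$ by a fixed point argument for their sources.
Let $R(\tau)$ be as in Lemma~\ref{Lemma:2.1}.
Let $X$ be the set of all pairs $(F,f)$ of real functions in $L^\infty(\R^N\times(0,T))$
such that, almost everywhere,
\begin{equation}
\label{eq:4.1}
\gn{F(\tau)}_{R(\tau)}\le\tau^{\nu-1},\qquad f=0\ \mbox{ on }E,\qquad
|f|\le Y_m(\tau)\ \mbox{ in }D_m\quad(m\ge0).
\end{equation}

Let $(F,f)\in X$. Define $V$ by \eqref{eq:2.8}, and set $Q:=\tau^{-1}\Phi'(V/\tau)$.
The function $\Phi$ is given in $(-1,1)$ by a convergent power series, and $\Phi(0)=\Phi'(0)=0$.
Hence Lemma~\ref{Lemma:2.1} implies that
\begin{equation}
\label{eq:4.2}
HV=F,\qquad\gn{V(\tau)}_{R(\tau)}\le2\tau^\nu,\qquad\gn{Q(\tau)}_1\le C\tau^{\nu-2}.
\end{equation}
For $n\ge0$, set
$$
M_n:=3\eta|\log a_n|\ge1,\qquad Q_n:=J_{M_n}*Q,\qquad
\rho_n:=\min\left\{c_1M_n^{1-\sigma},\frac{d_{5n}}4\right\},
$$
and ${\mathcal A}_n:={\mathcal A}(O_{5n},\rho_n)$. By Lemma~\ref{Lemma:2.2},
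\begin{equation}
\label{eq:4.3}
\|Q(\tau)-Q_n(\tau)\|_\infty\le Ca_n^{3\eta}\tau^{\nu-2},\qquad
\|Q_n(\tau)\|_{{\mathcal A}_n}\le C\tau^{\nu-2}.
\end{equation}
Let $f_n$ be equal to $f$ in $D_n$ and to zero elsewhere, and set
$$
b_n:=(1+\beta)\left(\frac{1}{\tau+\max\{a,a_n\}}-\frac1\tau\right).
$$
Let $w_n$ be the solution to the forward problem
\begin{equation}
\label{eq:4.4}
Hw_n=(b_n+Q_n)w_n+f_n,\qquad
w_n(T)=\left\{\begin{array}{ll}-(1-\chi_{-1})V(T)&\mbox{if}\quad n=0,\\ 0&\mbox{if}\quad n\ge1.\end{array}\right.
\end{equation}
The value of $w_0(T)$ is chosen in order to localize the support of $\varphi$. Finally, set
$$
v_n:=(1-\chi_{5n+3})w_n,\qquad F_n:=[\Lambda,\chi_{5n+3}]w_n,\qquad v:=\sum_{n=0}^\infty v_n.
$$
The following lemma is the central estimate.
\begin{lemma}
\label{Lemma:4.1}
For $n\ge0$ and $0<\tau\le T$,
\begin{equation}
\label{eq:4.5}
\|w_n(\tau)\|_\infty\le K_nW_n(\tau),\qquad\gn{F_n(\tau)}_2\le K_na_n^\mu\tau.
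\end{equation}
Furthermore, $v=0$ on $E$,
\begin{equation}
\label{eq:4.6}
|v|\le a_m^{-3\eta}W_m(\tau)\quad\mbox{in}\quad D_m,\qquad m\ge0,
\end{equation}
and
\begin{equation}
\label{eq:4.7}
Hv=bv+\sum_{n=0}^\infty Q_nv_n+f-\sum_{n=0}^\infty F_n.
\end{equation}
\end{lemma}
{\bf Proof.}
Set $h_n(\tau):=(\tau/(\tau+a_n))^{1+\beta}$ and $\tilde w:=w_n/h_n$. Then
\begin{equation}
\label{eq:4.8}
H\tilde w=(q_n+Q_n)\tilde w+\frac{f_n}{h_n},\qquad
q_n:=\frac{1+\beta}{\tau+\max\{a,a_n\}}-\frac{1+\beta}{\tau+a_n}.
\end{equation}
We have $-2/(\tau+a_n)\le q_n\le0$, and $q_n=0$ in $O_{5n}$ by \eqref{eq:3.3}.
The functions $f_n$ and $\tilde w(T)$ also vanish in $O_{5n}$.
By \eqref{eq:4.2}, $\|\tilde w(T)\|_\infty\le Ca_n^\lambda$. Moreover,
$$
\int_0^T\frac{Y_n}{h_n}\,d\tau
\le4a_n^{1+\beta}\int_0^{a_n}\tau^{\mu-1}\,d\tau+4a_n^\lambda\int_{a_n}^T\frac{d\tau}{\tau}\le K_na_n^\lambda.
$$
Since $q_n+Q_n\le C\tau^{\nu-2}$ and $\nu>1$, inequality \eqref{eq:2.5} gives
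$\|\tilde w(\tau)\|_\infty\le K_na_n^\lambda$.

Now regard $g:=q_n\tilde w+f_n/h_n$ as a given function. It vanishes in $O_{5n}$, and hence
$$
\|\tilde w(T)\|_{{\mathcal A}_n}+\int_0^T\|g(\tau)\|_{{\mathcal A}_n}\,d\tau
\le K_na_n^\lambda\left(1+\int_0^T\frac{d\tau}{\tau+a_n}\right)\le K_na_n^\lambda.
$$
Consider the Picard series for the equation $H\tilde w=Q_n\tilde w+g$.
By Lemma~\ref{Lemma:2.3} and \eqref{eq:4.3}, its $k$-th term belongs to ${\mathcal A}_n$ for every $\tau$
and has norm at most $(CT^{\nu-1})^kK_na_n^\lambda$.
By uniqueness its sum is $\tilde w$. Since $a_n^\lambda h_n\le W_n$, we obtain
\begin{equation}
\label{eq:4.9}
\|w_n(\tau)\|_{{\mathcal A}_n}\le K_nW_n(\tau).
\end{equation}
This contains the first inequality in \eqref{eq:4.5}.

Since $\rho_n\le d_{5n}/4$, the complex ball of radius $\rho_n$ about any point of $O_{5n+1}$
lies in $(O_{5n})^{\rho_n}$. By the definitions of $\rho_n$ and $C_*$, and by \eqref{eq:3.1},
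$$
\exp\big(C_1\rho_n^{-\frac1{\sigma-1}}\big)\le K_ne^{C_*M_n}=K_na_n^{-3C_*\eta}\le K_na_n^{-\beta}.
$$
Then \eqref{eq:2.7}, \eqref{eq:4.9}, and \eqref{eq:3.6} imply that
$$
\|w_n(\tau)\|_\infty+\gn{w_n(\tau)}_{3,O_{5n+1}}\le K_na_n^{-\beta}W_n(\tau)\le K_na_n^\mu\tau.
$$
Lemma~\ref{Lemma:2.4}~(b) with $j=5n+1$ gives the second inequality in \eqref{eq:4.5}.

The function $v_n$ vanishes in $O_{5n+4}$. Hence
\begin{equation}
\label{eq:4.10}
v_n=0\quad\mbox{on}\quad E,\qquad v_n=0\quad\mbox{in}\quad D_m\quad\mbox{if}\quad m>n+1.
\end{equation}
By \eqref{eq:4.5} and \eqref{eq:3.7} we have $|v|\le a_m^{-3\eta}W_m\sum_nK_na_n^\eta$ in $D_m$,
and \eqref{eq:4.6} follows from \eqref{eq:3.2}.

Outside $O_{5n+4}$ we have $a\ge a_n$, so that $b_nv_n=bv_n$. Also $\chi_{5n+3}f_n=0$.
Therefore \eqref{eq:2.4} and \eqref{eq:4.4} give
$$
Hv_n=(b+Q_n)v_n+f_n-F_n.
$$
The series $\sum v_n$, $\sum Q_nv_n$, and $\sum F_n$ converge uniformly,
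and $\sum f_n$ converges boundedly to $f$. Summing over $n$, we obtain \eqref{eq:4.7}.
$\Box$\vspace{5pt}

Set $\omega:=Z+V+v$. We define $\Psi(F,f):=(F^*,f^*)$ by
$$
F^*:=\Phi\left(\frac{\psi Z+V}{\tau}\right)-\Phi\left(\frac{\psi Z}{\tau}\right)-\psi\Lambda Z+\sum_{n=0}^\infty F_n,
\qquad f^*:=I_1+I_2+I_3,
$$
where
\begin{align*}
I_1&:=\Phi\left(\frac\omega\tau\right)-\Phi\left(\frac{Z+V}{\tau}\right)-(b+Q)v,\qquad\quad
I_2:=\sum_{n=0}^\infty(Q-Q_n)v_n,\\
I_3&:=\Phi\left(\frac{Z+V}{\tau}\right)-\Phi\left(\frac Z\tau\right)
-\Phi\left(\frac{\psi Z+V}{\tau}\right)+\Phi\left(\frac{\psi Z}{\tau}\right)-(1-\psi)\Lambda Z.
\end{align*}
Adding the equations in \eqref{eq:3.4}, \eqref{eq:4.2}, and \eqref{eq:4.7}, we find that
\begin{equation}
\label{eq:4.11}
H\omega-\Phi\left(\frac\omega\tau\right)=(F-F^*)+(f-f^*).
\end{equation}
\begin{lemma}
\label{Lemma:4.2}
If $T$ is sufficiently small, then $\Psi$ maps $X$ into $X$.
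\end{lemma}
{\bf Proof.}
We begin with $F^*$.
By Lemma~\ref{Lemma:3.1} and \eqref{eq:4.2}, the functions $\psi Z/\tau$ and $V/\tau$ are $o(1)$
in the norm $\gn{\cdot}_{R(\tau)}$.
Since the power series of $\Phi$ starts with a quadratic term,
$$
\gn{\Phi((\psi Z+V)/\tau)-\Phi(\psi Z/\tau)}_{R(\tau)}\le o(1)\gn{V/\tau}_{R(\tau)}\le o(1)\,\tau^{\nu-1}.
$$
The other terms of $F^*$ are estimated by Lemma~\ref{Lemma:3.1}, \eqref{eq:4.5}, and \eqref{eq:3.2}.
We obtain $\gn{F^*(\tau)}_{R(\tau)}\le o(1)\,\tau^{\nu-1}$.

We turn to $f^*$. On $E$ we have $v_n=0$ and $\psi=1$, so that $f^*=0$.
Let $x\in D_m$. We show that $|I_i|\le o(1)Y_m$ for $i=1,2,3$.

Since $p>2$, the function $\Phi$ is of class $C^2$ in $\R$. Furthermore,
\begin{equation}
\label{eq:4.12}
|\Phi'(s+r)-\Phi'(s)-\Phi'(r)|\le C|s||r|\qquad\mbox{for}\quad-1\le s\le0,\quad|r|\le\tfrac14.
\end{equation}
Indeed, $\Phi'(0)=0$. For $s\ge-1/2$ we use the smoothness of $\Phi$ in $[-3/4,1/4]$,
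and for $s\le-1/2$ we use the local Lipschitz continuity of $\Phi'$.
By \eqref{eq:4.2}, \eqref{eq:4.6}, and \eqref{eq:3.6}, both $|V|/\tau$ and $|v|/\tau$ are $o(1)$.
Taylor's theorem, \eqref{eq:4.12}, and \eqref{eq:3.5} give
$$
|I_1|\le C\frac{v^2}{\tau^2}+C\min\left\{1,\frac{a_{m-1}}\tau\right\}\tau^{\nu-2}|v|.
$$
Since $2\mu<1$ and $a_{m-1}^2\le a_m\le a_{m-1}$,
$$
\min\left\{1,\frac{a_{m-1}}\tau\right\}\max\{\tau,a_m\}^{2\mu}\le a_{m-1}^{2\mu}\le a_m^\mu.
$$
Hence \eqref{eq:4.6}, \eqref{eq:3.6}, and \eqref{eq:3.1} imply that
$$
|I_1|\le C\big(a_m^{2\mu-6\eta}+a_m^{\mu-3\eta}\big)Y_m\le CT^{\frac\mu2}Y_m.
$$

For $I_2$ we use \eqref{eq:4.3}, \eqref{eq:4.5}, and \eqref{eq:4.10},
and then \eqref{eq:3.6}, \eqref{eq:3.7}, and \eqref{eq:3.2}. This gives
$$
|I_2|\le\sum_{n\ge m-1}K_na_n^{3\eta}\tau^{\nu-2}W_n
\le\sum_{n\ge m-1}K_na_n^{3\eta}Y_n\le Y_m\sum_{n\ge0}K_na_n^\eta\le o(1)Y_m,
$$
where all the sums are over nonnegative $n$.

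For $I_3$, let $a_{k+1}<\tau\le a_k$.
If $m\ge k+4$, then $D_m\subset O_{5k+13}$, so that $\psi=1$ and $I_3=0$.
If $m\le k+3$, then $\min\{\tau,a_m\}\ge a_{k+3}\ge\tau^{(1+\eta)^3}$,
and \eqref{eq:3.1} gives $Y_m\ge\tau^{\lambda+\mu/2-1}$.
By \eqref{eq:4.2} and Lemma~\ref{Lemma:3.1},
$$
|I_3|\le C\frac{|V|}{\tau}+|\Lambda Z|\le C\tau^{\nu-1}=C\tau^{\lambda+\mu-1}\le CT^{\frac\mu2}Y_m.
$$
Therefore $(F^*,f^*)$ satisfies \eqref{eq:4.1} for small $T$.
$\Box$
\begin{lemma}
\label{Lemma:4.3}
The set $X$ is nonempty, convex, and compact in the weak-$*$ topology,
and $\Psi:X\to X$ is continuous in this topology.
\end{lemma}
{\bf Proof.}
The set $X$ is convex and bounded, and it contains $(0,0)$.
The weak-$*$ topology is metrizable on bounded sets, so it suffices to consider sequences.
Let $(F^{(i)},f^{(i)})\in X$ converge weakly-$*$ to $(F,f)$.
By Mazur's lemma, suitable convex combinations converge to $(F(\tau),f(\tau))$ in $L^1_{\rm loc}(\R^N)$
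for almost all $\tau$.
The Gevrey norms are lower semicontinuous under this convergence.
Hence $(F,f)\in X$, and $X$ is compact.

We attach the index $i$ to the functions constructed from $(F^{(i)},f^{(i)})$.
If $\phi$ is a Schwartz function, then $\Lambda^k\phi\in L^1(\R^N)$.
Thus each term in \eqref{eq:2.8} converges in the sense of distributions, for every $\tau\in(0,T]$.
By the uniform bounds in Lemma~\ref{Lemma:2.1}~(b), $V^{(i)}(\tau)\to V(\tau)$ in the sense of distributions.
The convergence is pointwise, because the gradients are uniformly bounded.
It follows that $Q^{(i)}\to Q$ and $Q_n^{(i)}\to Q_n$ pointwise.

Fix $n\ge0$ and $\tau_0>0$.
In $\R^N\times[\tau_0,T]$ the Picard series for \eqref{eq:4.4} converges uniformly, also with respect to $i$.
Its first term converges pointwise as $i\to\infty$, since $G_\theta\in L^1(\R^N\times(0,T))$.
The later terms converge pointwise by the dominated convergence theorem.
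Hence $w_n^{(i)}\to w_n$ pointwise, and then $F_n^{(i)}\to F_n$ pointwise by \eqref{eq:2.2}.
By \eqref{eq:4.3} and \eqref{eq:4.5}, all the series over $n$ converge uniformly with respect to $i$.
Therefore $\Psi(F^{(i)},f^{(i)})\to\Psi(F,f)$ pointwise and boundedly, and so weakly-$*$.
$\Box$\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{Theorem:1.1}.}
All the smallness conditions imposed on $T$ depend only on $N$, $\theta$, $p$, and $\delta$.
By Lemmata~\ref{Lemma:4.2} and \ref{Lemma:4.3} and the Schauder--Tychonoff theorem, $\Psi$ has a fixed point in $X$.
By \eqref{eq:4.11}, the corresponding continuous function $\omega=Z+V+v$ solves \eqref{eq:1.5}.
Define $u$ by \eqref{eq:1.4}, that is,
\begin{equation}
\label{eq:4.13}
u(x,t)=\kappa(\tau+a(x))^{-\beta}+\kappa\tau^{-1-\beta}\big(V(x,\tau)+v(x,\tau)\big),\qquad\tau=T-t.
\end{equation}
Then $u$ is bounded in $\R^N\times(0,T')$ for $T'<T$,
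and it satisfies \eqref{eq:1.2} with $|u|^{p-1}u$ in place of $u^p$.
Since $v(T)=-(1-\chi_{-1})V(T)$, its initial function is
$$
\varphi=\kappa\varrho\,\big(T\varrho^{p-1}+\tilde a\big)^{-\beta}+\kappa T^{-1-\beta}\chi_{-1}V(T).
$$
This function is smooth and bounded, and it vanishes outside $O_{-2}=\{\dist(x,E)<\delta\}$.
Outside $O_{-1}$ the second term is zero, so that $\varphi\ge0$ there.
In $O_{-1}$ we have $\varrho=1$ and $\tilde a\le T$, and \eqref{eq:4.2} gives
$$
\varphi\ge\kappa T^{-\beta}\big(2^{-\beta}-2T^{\nu-1}\big)>0.
$$
Bounded solutions of the integral equation are unique, and Picard's iteration preserves nonnegativity.
Hence $u$ is the solution to problem~\eqref{eq:1.1}, and $u(t)\ge e^{-t\Lambda}\varphi>0$.

By \eqref{eq:4.2}, $\tau^{-1-\beta}|V|\le2\tau^{2\mu}\le\tau^\gamma$.
We have $v=0$ on $E$, and \eqref{eq:4.6} and \eqref{eq:3.1} give
$$
\tau^{-1-\beta}|v|\le a_m^{\mu-3\eta}\le a_m^\gamma\le\min\{a,T\}^\gamma\quad\mbox{in}\quad D_m.
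$$
Since $\kappa<1$, estimate \eqref{eq:1.3} follows from \eqref{eq:4.13}.
It shows that $u(x,t)\to\infty$ as $t\to T$ for $x\in E$.
If $x\notin E$, then $a$ has a positive lower bound near $x$, and $u$ is bounded near $(x,T)$.
Therefore $T(\varphi)=T$ and $B(\varphi)=E$.
$\Box$\vspace{5pt}

\noindent
{\bf Proof of Corollary~\ref{Corollary:1.1}.}
A blow-up set is closed by definition, and the converse is Theorem~\ref{Theorem:1.1}.
If $E$ is compact, then the function $\varphi$ in Theorem~\ref{Theorem:1.1} has compact support.
$\Box$
\begin{remark}
\label{Remark:4.1}
{\rm (i)} By \eqref{eq:3.3}, the function $a$ vanishes to infinite order on $E$.
Hence $\liminf_{t\to T}u(x,t)$ grows faster than any power of $1/\dist(x,E)$ as $x$ approaches $E$.
Even if $E$ is a single point, the profile is flatter than all the profiles
which appear in the classification for $\theta=2$.
\vspace{3pt}
\newline
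{\rm (ii)} The proof needs a class of functions which contains cut-off functions
and in which the backward problem is solvable.
The Gevrey class of order $1/\theta$ contains no cut-off functions if $\theta\ge1$.
The case $1\le\theta<2$ is left open.
\end{remark}

\section{Proof of Theorem~\ref{Theorem:1.2}}
By the assumption, there exist a bounded measurable set $A$ of positive measure,
$t_0\in(0,T)$, and $c>0$ such that $u(\xi,s)\ge c(T-s)^{-\beta}$ for $(\xi,s)\in A\times(t_0,T)$.
Let $x$ vary in a bounded set.
By ({\bf G})-(ii) we have $G_\theta(x-\xi,t-s)\ge c(t-s)$ for $\xi\in A$ and $0<s<t<T$,
where $c$ depends also on $T$ and the two bounded sets.
Since $\beta p=1+\beta$, it follows from \eqref{eq:1.2} that
$$
u(x,t)\ge c\int_{t_0}^t(t-s)(T-s)^{-1-\beta}\,ds,\qquad t_0<t<T.
$$
As $t\to T$, the integral increases to $\int_{t_0}^T(T-s)^{-\beta}\,ds$.
This limit is infinite, because $p\le2$ means that $\beta\ge1$.
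$\Box$

\end{document}
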